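\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Critical Mass of Dirichlet Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The set of masses $c>0$ for which a given law on $\mathbb{R}$ is the law of the mean of a Dirichlet process is shown to have the form $\{c:\,0<c\le c^*\}$ with $c^*\in[0,\infty]$. The critical mass $c^*$ is infinite exactly on Thorin's class. It is at least $1$ for every log-concave density and at least $k$ for every P\'olya frequency density of order $k+1$, and these bounds are sharp. Every Dirichlet mean of mass $c\ge2$ is unimodal, whatever its base measure, and this fails for every $c<2$. As applications, unimodality is proved for the Rayleigh quotient of a spherical random vector in dimension four or more, and for all linear combinations of independent beta variables with parameter sums at least $2$.
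\end{abstract}

Which probability laws can occur as the law of the mean of a Dirichlet process \cite{Fer}? The process has two parameters, a mass $c>0$ and a base probability measure $\mu$. The law $\nu$ of its mean is tied to them by the Markov--Krein identity of Cifarelli and Regazzini \cite{CR},
\[
\int (z-x)^{-c}\,\nu(dx)=\exp\Bigl(-c\int\log(z-x)\,\mu(dx)\Bigr),\qquad \Im z>0 .
\]
For instance, a base carried by $\{0,1\}$ gives a beta law. The direct problem, to compute $\nu$ from $c$ and $\mu$, is well understood \cite{CR}, \cite{LR}. In the inverse problem one prescribes $\nu$ and looks for $c$ and $\mu$. Formulas for the base are known, see \cite{Ker} for $c=1$ and \cite{GLP} for general $c$. The difficulty is existence, since formal inversion need not produce a positive measure.

We determine how existence depends on the mass: a Dirichlet mean of mass $c$ is also a Dirichlet mean of every smaller mass, with a different base. Every law therefore has a critical mass, up to which the inverse problem is solvable and beyond which it is not. We then give sharp bounds on this number and determine exactly which masses force unimodality. We have not found these questions answered in the literature.

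The results bear on three subjects. The first is the range of the Markov--Krein transform. This range governs the high temperature convolution of \cite{BCG} and \cite{MP}, and Mergny \cite{Mer} recently proved that for each fixed $c$ it is closed under convolution. Our theorem compares the ranges at different masses. In particular, it extends Mergny's theorem to summands of unequal mass.

The second is Thorin's class of generalized gamma convolutions. Multiplying a Dirichlet mean of mass $c$ by an independent gamma variable of shape $c$ is known to give a member of this class \cite{Bon}, \cite{JRY}. We show that the class is exactly the intersection of the ranges over all $c$. A different characterization was recently given by Kloster \cite{Klo}.

The third is the shape of densities. When $c\mu$ is a finite sum of unit atoms, $\nu$ is a B-spline, and the sign changes of its derivatives were counted by Curry and Schoenberg \cite{CS}. For Thorin's class, unimodality follows from Yamazato's theorem \cite{Yam}, and bell shape was proved by Kwa\'snicki \cite{Kwa}. We obtain a count of this kind for every base and every real mass.

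Our main tool is Suffridge's inclusion theorem for prestarlike functions \cite{Suf}. It concerns the unit disc, and we carry it to the half-plane by letting the disc grow. The depth of Theorem \ref{nest} lies in his result. We also use the variation diminishing property of P\'olya frequency functions \cite{Kar}. The remaining arguments are elementary and follow the phase of the Stieltjes transform along horizontal lines.

Section 1 collects the facts that we quote. Section 2 contains the statements of our results, Section 3 examples, and Section 4 applications to quadratic forms and sums. All proofs are in Section 5, and Section 6 is a summary.

\section{Review of Dirichlet Means and Prestarlike Functions}

Let $\mathbb{H}=\{\Im z>0\}$. All powers and logarithms are principal. For a probability measure $\nu$ on $\mathbb{R}$ and $c>0$, put
\begin{equation}
G_c(z)=\int (z-x)^{-c}\,\nu(dx),\qquad z\in\mathbb{H}.
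\end{equation}
Then $G_c'=-cG_{c+1}$, and dominated convergence gives
\begin{equation}\label{norm}
(iy)^cG_c(iy)\to1,\qquad y\to+\infty .
\end{equation}
The function $G_c$ determines $\nu$, because
\[
G_c(z)=\frac{e^{-i\pi c/2}}{\Gamma(c)}\int_0^\infty t^{c-1}e^{itz}\Bigl(\int e^{-itx}\,\nu(dx)\Bigr)dt .
\]

Let $P$ be a Dirichlet process with mass $c$ and base $\mu$, and assume $\int\log(1+|x|)\,\mu(dx)<\infty$. Then $\int|x|\,P(dx)<\infty$ almost surely \cite{FT}. We call $X=\int x\,P(dx)$ a \emph{Dirichlet mean of mass $c$}, and write $\mathcal{D}_c$ for the set of all laws obtained in this way.

If $c\mu=\sum_{j=1}^n a_j\delta_{t_j}$, then $X$ has the law of
\begin{equation}\label{finite}
\frac{t_1\gamma_1+\cdots+t_n\gamma_n}{\gamma_1+\cdots+\gamma_n},
\end{equation}
where the $\gamma_j$ are independent gamma variables of shapes $a_j$ and unit scale. In general, $X$ has the law of $BY+(1-B)X$, where $B$ is beta$(1,c)$, $Y$ has law $\mu$, and the three variables are independent \cite{FT}. Since $B$ can be arbitrarily close to $1$, the support of $\mu$ lies in the support of $X$.

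\begin{theorem}[Cifarelli--Regazzini \cite{CR}, Lijoi--Regazzini \cite{LR}]
If $\nu$ is the law of a Dirichlet mean with mass $c$ and base $\mu$, then
\begin{equation}\label{MK}
G_c(z)=\exp\Bigl(-c\int\log(z-x)\,\mu(dx)\Bigr),\qquad z\in\mathbb{H}.
\end{equation}
\end{theorem}

A function $s(w)=w+s_2w^2+\cdots$, analytic for $|w|<1$, is \emph{starlike of order} $\alpha<1$ if $s(w)/w$ has no zeros and $\Re\,(ws'(w)/s(w))>\alpha$ in the disc. A function $\varphi(w)=w+\varphi_2w^2+\cdots$ is \emph{prestarlike of order} $\alpha$ if its Hadamard (coefficientwise) product with $w(1-w)^{2\alpha-2}$ is starlike of order $\alpha$.

\begin{theorem}[Suffridge \cite{Suf}, see also \cite{Rus}]\label{suff}
Let $-\infty<\alpha\le\beta<1$. A prestarlike function of order $\alpha$ is prestarlike of order $\beta$.
\end{theorem}

\emph{Thorin's class} $\mathcal{T}$ is the weak closure of the set of laws of finite real linear combinations of independent gamma variables. Its members are also called extended generalized gamma convolutions \cite{Bon}.

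A probability density $f$ is a \emph{P\'olya frequency density of order} $r$, written $PF_r$, if $\det[f(x_i-y_j)]_{i,j=1}^n\ge0$ for all $n\le r$, $x_1<\cdots<x_n$ and $y_1<\cdots<y_n$. The class $PF_2$ consists of the log-concave densities, so for $r\ge2$ all moments of $f$ are finite. Exponential tilting preserves $PF_r$. We need two further facts.
\begin{itemize}
\item[(a)] If $f$ is $PF_r$ and $h$ is bounded and continuous with at most $r-1$ sign changes, then the convolution $f*h$ has at most $r-1$ sign changes \cite[Chapter 5]{Kar}.
\item[(b)] For an integer $r\ge2$, the density proportional to $\sin^{r-2}(x)\,1_{(0,\pi)}(x)$ is $PF_r$ \cite{Sch}.
\end{itemize}

\section{Critical Mass}

We start with the comparison between different masses.

\begin{theorem}[Nesting]\label{nest}
If $0<b<c$, then $\mathcal{D}_c\subset\mathcal{D}_b$.
\end{theorem}

\begin{definition}
The \emph{critical mass} of a law $\nu$ is $c^*(\nu)=\sup\{c>0:\nu\in\mathcal{D}_c\}$, with $\sup\emptyset=0$.
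\end{definition}

\begin{corollary}[Inverse Problem]\label{inverse}
Let $0<c<\infty$. A law $\nu$ belongs to $\mathcal{D}_c$ if and only if $c\le c^*(\nu)$. In that case the base $\mu$ is unique and is given by
\begin{equation}\label{base}
\int\frac{\mu(dx)}{z-x}=\frac{G_{c+1}(z)}{G_c(z)},\qquad z\in\mathbb{H}.
\end{equation}
\end{corollary}

The next three theorems locate the critical mass.

\begin{theorem}[Infinite Mass]\label{thorin}
$c^*(\nu)=\infty$ if and only if $\nu\in\mathcal{T}$.
\end{theorem}

\begin{theorem}[Upper Bound]\label{upper}
Let $X\ge0$ be bounded and non-constant, with law $\nu$, and put $v=\mathrm{Var}(X)/({\bf E}X)^2$. Suppose that $0<a<1/v$ and
\[
\liminf_{x\downarrow0}\,x^{-a}\,{\bf P}[X\le x]>0 .
\]
Then
\begin{equation}\label{ub}
c^*(\nu)\le\frac{a(1+v)}{1-av}.
\end{equation}
\end{theorem}

Equality holds in \eqref{ub} for every beta law, see Example \ref{exbeta}.

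\begin{theorem}[Lower Bound]\label{lower}
Let $k\ge1$ be an integer. If $\nu$ has a $PF_{k+1}$ density, then $c^*(\nu)\ge k$. The infimum of $c^*(\nu)$ over all such laws equals $k$.
\end{theorem}

\begin{corollary}[Log-Concave Laws]\label{lc}
The class $\mathcal{D}_c$ contains every law with a log-concave density if and only if $c\le1$.
\end{corollary}

We turn to the shape of a Dirichlet mean. Its density may be unbounded or fail to be differentiable, so we count zeros after convolution with a Cauchy kernel. For $\varepsilon>0$, let
\begin{equation}\label{smooth}
f_\varepsilon(x)=\frac1\pi\int\frac{\varepsilon\,\nu(dt)}{(x-t)^2+\varepsilon^2}
=-\frac1\pi\,\Im\,G_1(x+i\varepsilon).
\end{equation}
A law is \emph{unimodal} if its distribution function is convex to the left of some point and concave to the right of it.

\begin{theorem}[Bell Shape]\label{shape}
Let $\nu\in\mathcal{D}_c$ and let $j$ be an integer with $0\le j\le c-1$. For every $\varepsilon>0$, the derivative $f_\varepsilon^{(j)}$ has exactly $j$ real zeros, and they are simple.
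\end{theorem}

\begin{corollary}[Unimodality]\label{uni}
Every law in $\mathcal{D}_c$ is unimodal if and only if $c\ge2$.
\end{corollary}

Below the threshold there is no bound at all on the number of modes.

\begin{theorem}[Many Modes]\label{modes}
For every $0<c<2$ and every $N\ge1$ there is a law $\nu\in\mathcal{D}_c$ such that $f_\varepsilon$ has at least $N$ local maxima for all sufficiently small $\varepsilon$.
\end{theorem}

\section{Examples}

The critical mass is invariant under non-constant affine maps, so location and scale play no role below.

\begin{example}[Beta laws]\label{exbeta}
By \eqref{finite}, the beta$(a,b)$ law lies in $\mathcal{D}_{a+b}$. It has $v=b/(a(a+b+1))$, so that
\[
1-av=\frac{a+1}{a+b+1},\qquad a(1+v)=\frac{(a+1)(a+b)}{a+b+1}.
\]
Theorem \ref{upper} gives $c^*=a+b$. In particular, all the inclusions in Theorem \ref{nest} are strict. The arcsine, uniform and semicircle laws have critical masses $1$, $2$ and $3$.
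\end{example}

\begin{example}[Change of base]
The uniform law on $(0,1)$ has base $(\delta_0+\delta_1)/2$ at mass $2$. At mass $1$ we have $G_1(z)=\log(z/(z-1))$, and \eqref{base} gives the known base
\[
\mu(dx)=\frac{dx}{x(1-x)\bigl(\pi^2+\log^2\frac{x}{1-x}\bigr)},\qquad 0<x<1 .
\]
\end{example}

\begin{example}[Tilted uniform laws]
The density proportional to $e^{tx}1_{(0,1)}(x)$ has $c^*\ge1$ for every $t$, by Corollary \ref{lc}. Its critical mass equals $2$ at $t=0$. By \eqref{ub} with $a=1$, it tends to $1$ as $t\to\infty$.
\end{example}

\begin{example}[Extreme values]
The normal, gamma, stable and lognormal laws belong to $\mathcal{T}$ \cite{Bon}, so they are Dirichlet means of every mass. A non-degenerate law with compact support and an atom at the left endpoint has $c^*=0$, since \eqref{ub} then holds for arbitrarily small $a$.
\end{example}

\section{Quadratic Forms and Sums}

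Let $Z$ be a random vector in $\mathbb{R}^n$ with a rotation invariant law and no atom at the origin. Let $A$ be a real symmetric matrix with eigenvalues $\lambda_1,\dots,\lambda_n$. In an orthonormal eigenbasis of $A$, the squared coordinates of $Z/|Z|$ have the Dirichlet$(\frac12,\dots,\frac12)$ law. The Rayleigh quotient is therefore of the form \eqref{finite} with $t_j=\lambda_j$ and $a_j=\frac12$. It is a Dirichlet mean of mass $n/2$, and Corollary \ref{uni} applies.

\begin{corollary}[Rayleigh Quotients]
If $n\ge4$, then $Z^{\mathsf T}AZ/Z^{\mathsf T}Z$ is unimodal for every real symmetric matrix $A$.
\end{corollary}

For example, the null law of the Durbin--Watson statistic \cite{DW} is unimodal for every design that leaves at least four residual degrees of freedom.

Unimodality is not preserved by convolution in general. However, Mergny \cite{Mer} proved that $\nu_1*\nu_2\in\mathcal{D}_c$ whenever $\nu_1,\nu_2\in\mathcal{D}_c$. Together with Corollary \ref{inverse}, this gives
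\begin{equation}
c^*(\nu_1*\nu_2)\ge\min\bigl(c^*(\nu_1),c^*(\nu_2)\bigr).
\end{equation}
Corollary \ref{uni} and Example \ref{exbeta} now yield the following statement. Mergny's theorem is not used anywhere else in the paper.

\begin{corollary}[Sums]
A real linear combination of independent Dirichlet means, of arbitrary masses at least $2$, is unimodal. In particular, if $B_1,\dots,B_n$ are independent beta$(a_j,b_j)$ variables with $a_j+b_j\ge2$, then $\sum_j t_jB_j$ is unimodal for all real $t_j$.
\end{corollary}

\section{Proofs}

Membership in $\mathcal{D}_c$ will be tested by the following lemma. It is a standard consequence of Nevanlinna's representation, compare \cite{Ker} for $c=1$. We include the proof so that no moment assumption on $\nu$ is needed.

\begin{lemma}[Criterion]\label{crit}
A law $\nu$ belongs to $\mathcal{D}_c$ if and only if
\begin{equation}\label{criterion}
\Im\bigl(G_{c+1}(z)\,\overline{G_c(z)}\bigr)\le0\quad\text{for all }z\in\mathbb{H}.
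\end{equation}
In particular, $\mathcal{D}_c$ is closed under weak convergence.
\end{lemma}

\begin{proof}
If $\nu\in\mathcal{D}_c$, logarithmic differentiation of \eqref{MK} gives \eqref{base}, and hence \eqref{criterion}.

Conversely, assume \eqref{criterion}. By \eqref{norm}, $G_c$ is not identically zero. The meromorphic function $g=G_{c+1}/G_c=-G_c'/(cG_c)$ satisfies $\Im g\le0$, so it has no poles. Hence $G_c$ has no zeros. Again by \eqref{norm}, $iy\,g(iy)\to1$ as $y\to\infty$. Nevanlinna's theorem then gives a probability measure $\mu$ with $g(z)=\int(z-x)^{-1}\mu(dx)$. It follows that
\[
\frac{d}{dy}\log\bigl|y^cG_c(iy)\bigr|=\frac cy+c\,\Im g(iy)=c\int\frac{x^2}{y(x^2+y^2)}\,\mu(dx).
\]
Integrating over $1<y<\infty$ and using \eqref{norm}, we get
\[
\frac c2\int\log(1+x^2)\,\mu(dx)=-\log|G_c(i)|<\infty .
\]
Thus $\mu$ is an admissible base. The function $G_c(z)\exp\bigl(c\int\log(z-x)\mu(dx)\bigr)$ has derivative zero and tends to $1$ along the imaginary axis. So \eqref{MK} holds, and $\nu\in\mathcal{D}_c$ because $G_c$ determines $\nu$.

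Finally, $x\mapsto(z-x)^{-c}$ is bounded and continuous for $z\in\mathbb{H}$, so \eqref{criterion} passes to weak limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nest}]
Let $\nu\in\mathcal{D}_c$ have base $\mu$. Suppose first that $\mu$, and hence $\nu$, is carried by $[-L,L]$. For $R>0$ put
\[
\varrho=\sqrt{R^2+L^2},\qquad \zeta(x)=\frac{x+iR}{\varrho},
\]
so that $|\zeta(x)|\le1$ on $[-L,L]$. For $p>0$ and $|w|<1$ define
\[
h_p(w)=\int\bigl(1-\zeta(x)w\bigr)^{-p}\,\nu(dx).
\]
Comparing coefficients shows that $wh_p(w)$ is the Hadamard product of $wh_1(w)$ with $w(1-w)^{-p}$. Differentiation gives
\begin{equation}\label{hder}
wh_p'(w)=p\bigl(h_{p+1}(w)-h_p(w)\bigr).
\end{equation}

Let $z\in\mathbb{H}$ satisfy $|z+iR|>\varrho$, and put $w=\varrho/(z+iR)$. Then $1-\zeta(x)w=(z-x)/(z+iR)$. The numerator and the denominator both lie in $\mathbb{H}$, so the principal logarithm of the quotient is the difference of their principal logarithms. Consequently
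\begin{equation}\label{hG}
h_p(w)=(z+iR)^pG_p(z).
\end{equation}
By \eqref{MK} and analytic continuation,
\[
h_c(w)=\exp\Bigl(-c\int\log\bigl(1-\zeta(x)w\bigr)\,\mu(dx)\Bigr),\qquad|w|<1 .
\]
Since $\Re\,(u/(1-u))>-\frac12$ for $|u|<1$, we obtain
\[
\Re\Bigl(1+\frac{wh_c'(w)}{h_c(w)}\Bigr)=1+c\int\Re\,\frac{\zeta(x)w}{1-\zeta(x)w}\,\mu(dx)>1-\frac c2 .
\]
This says that $wh_1(w)$ is prestarlike of order $1-c/2$. By Theorem \ref{suff} it is prestarlike of order $1-b/2$. Hence $h_b$ has no zeros and, by \eqref{hder}, $\Re\,(h_{b+1}/h_b)>\frac12$ in the disc.

Now fix $z\in\mathbb{H}$. The inequality $|z+iR|>\varrho$ holds for all large $R$. For such $R$, \eqref{hG} gives $G_b(z)\ne0$ and
\[
\Re\Bigl((z+iR)\,\frac{G_{b+1}(z)}{G_b(z)}\Bigr)>\frac12 .
\]
Dividing by $R$ and letting $R\to\infty$, we find $\Im\,(G_{b+1}(z)/G_b(z))\le0$. Lemma \ref{crit} gives $\nu\in\mathcal{D}_b$.

For a general base, let $\tau_L(x)=\max(-L,\min(x,L))$. The variable $\int\tau_L(x)\,P(dx)$ is a Dirichlet mean of mass $c$ whose base is carried by $[-L,L]$, so its law lies in $\mathcal{D}_b$. As $L\to\infty$ it converges almost surely to $\int x\,P(dx)$. The claim follows because $\mathcal{D}_b$ is weakly closed.
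\end{proof}

\begin{proof}[Proof of Corollary \ref{inverse}]
Theorem \ref{nest} gives $\nu\in\mathcal{D}_c$ for $c<c^*(\nu)$. The left side of \eqref{criterion} is continuous in $c$, which covers the case $c=c^*(\nu)$. Formula \eqref{base} was obtained in the proof of Lemma \ref{crit}, and it determines $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thorin}]
Let $X=\sum_{j=1}^nt_j\gamma_j$, where the $\gamma_j$ are independent gamma variables with total shape $A$. For $N>A$ take a further independent gamma variable $\gamma_0$ of shape $N-A$. By \eqref{finite}, the variable
\[
X_N=\frac{NX}{\gamma_0+\gamma_1+\cdots+\gamma_n}
\]
is a Dirichlet mean of mass $N$, and $X_N\to X$ in law as $N\to\infty$. Fix $c>0$. By Theorem \ref{nest}, the law of $X_N$ lies in $\mathcal{D}_c$ for $N\ge c$. Since $\mathcal{D}_c$ is weakly closed, it contains the law of $X$, and therefore all of $\mathcal{T}$.

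The converse uses a familiar gamma scaling argument, see for instance \cite{Klo}. Let $X$ have a law in $\mathcal{D}_c$ with base $\mu$, and let $\gamma$ be an independent gamma variable of shape $c$. By \eqref{MK} on the imaginary axis and complex conjugation,
\[
{\bf E}\,e^{it\gamma X}={\bf E}\,(1-itX)^{-c}=\exp\Bigl(-c\int\log(1-itx)\,\mu(dx)\Bigr),\qquad t\in\mathbb{R}.
\]
Replace $x$ in the last integrand by simple functions $s_n(x)\to x$ with $|s_n(x)|\le|x|$. This gives characteristic functions of linear combinations of independent gamma variables. By dominated convergence, the law of $\gamma X$, and hence that of $\gamma X/c$, lies in $\mathcal{T}$. If the critical mass of $X$ is infinite, we may let $c\to\infty$. Then $\gamma X/c\to X$ in law, so the law of $X$ lies in $\mathcal{T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\nu\in\mathcal{D}_c$. Its base $\mu$ has compact support in $[0,\infty)$. Letting $z\to-1/s$ in \eqref{MK}, we get
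\begin{equation}\label{real}
{\bf E}\,(1+sX)^{-c}=\exp\Bigl(-c\int\log(1+sx)\,\mu(dx)\Bigr),\qquad s>0 .
\end{equation}
The left side is at least $2^{-c}\,{\bf P}[X\le1/s]$, which exceeds a positive multiple of $s^{-a}$ for large $s$. Take logarithms, divide by $\log s$, and apply Fatou's lemma. The result is
\[
c\,\mu\bigl((0,\infty)\bigr)\le a .
\]
Let $m_1$ and $m_2$ be the first two moments of $\mu$. By the Cauchy--Schwarz inequality, $m_1^2\le m_2\,\mu((0,\infty))\le m_2\,a/c$. Expanding \eqref{real} to second order at $s=0$ gives
\[
{\bf E}X=m_1,\qquad (c+1)\,{\bf E}X^2=m_2+c\,m_1^2 .
\]
Hence $(c+1)(1+v)\ge c/a+c$, which is the inequality $c(1-av)\le a(1+v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $f$ be a $PF_{k+1}$ density. For every $\eta>0$,
\begin{equation}\label{unif}
z^kG_k(z)=\int\Bigl(1+\frac{x}{z-x}\Bigr)^kf(x)\,dx\to1\quad\text{as }|z|\to\infty,\ \Im z\ge\eta,
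\end{equation}
because the integrand is dominated by the integrable function $(1+|x|/\eta)^kf(x)$. In particular, $G_k$ has only finitely many zeros in each half-plane $\Im z\ge\eta$.

Suppose that $G_k$ has no zeros in $\Im z\ge\eta$. We claim that
\begin{equation}\label{claim}
\Im\,\frac{G_k'(x+i\eta)}{G_k(x+i\eta)}\ge0,\qquad x\in\mathbb{R}.
\end{equation}
By \eqref{unif}, $z^kG_k(z)$ has a continuous logarithm on this half-plane that tends to $0$ at infinity. Thus $G_k(x+i\eta)$ has a real-analytic argument $\vartheta(x)$ with
\[
\vartheta(-\infty)=-k\pi,\qquad\vartheta(+\infty)=0 .
\]
For real $\alpha$, the function $x\mapsto\Im\,\bigl(e^{i\alpha}(x+i\eta)^{-k}\bigr)$ is bounded and continuous. It has at most $k$ sign changes, since $\arg(x+i\eta)$ is strictly monotone with range $(0,\pi)$. By fact (a) of Section 1, its convolution with $f$,
\[
\Im\,\bigl(e^{i\alpha}G_k(x+i\eta)\bigr)=|G_k(x+i\eta)|\,\sin\bigl(\vartheta(x)+\alpha\bigr),
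\]
also has at most $k$ sign changes. The function $\vartheta$ has at most countably many critical points. For all but countably many $\alpha$, every solution of $\vartheta(x)+\alpha\in\pi\mathbb{Z}$ is therefore a sign change, and there are at most $k$ solutions. The change of variables formula gives
\[
\int_{\mathbb{R}}|\vartheta'(x)|\,dx=\int_0^\pi\#\{x:\vartheta(x)+\alpha\in\pi\mathbb{Z}\}\,d\alpha\le k\pi=\int_{\mathbb{R}}\vartheta'(x)\,dx .
\]
Hence $\vartheta'\ge0$, which is \eqref{claim}.

Now suppose that $G_k$ vanishes somewhere in $\mathbb{H}$. Let $z_0$ be a zero with the largest imaginary part, and let $m$ be its multiplicity. Then \eqref{claim} holds for every $\eta>\Im z_0$. On the other hand,
\[
\Im\,\frac{G_k'(z_0+i\delta)}{G_k(z_0+i\delta)}=-\frac m\delta+O(1),\qquad\delta\downarrow0,
\]
a contradiction. So $G_k$ has no zeros, and \eqref{claim} holds for every $\eta>0$. Since $G_k'=-kG_{k+1}$, this is \eqref{criterion}, and $\nu\in\mathcal{D}_k$.

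For sharpness, take the density proportional to $e^{tx}\sin^{k-1}(x)$ on $(0,\pi)$. It is $PF_{k+1}$ by fact (b), and its distribution function is of order $x^k$ at $0$. As $t\to\infty$ it concentrates at $\pi$, so $v\to0$. By \eqref{ub} with $a=k$, its critical mass tends to $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lc}]
Combine the case $k=1$ of Theorem \ref{lower} with Corollary \ref{inverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Put $k=j+1\le c$. By Theorem \ref{nest}, $\nu\in\mathcal{D}_k$. Let $\mu$ be its base at mass $k$, and put
\[
\Phi(x)=\int\arg(x+i\varepsilon-t)\,\mu(dt).
\]
Then $\Phi'<0$, $\Phi(-\infty)=\pi$ and $\Phi(+\infty)=0$. Differentiating \eqref{smooth} $j$ times and using \eqref{MK}, we get
\[
f_\varepsilon^{(j)}(x)=\frac{(-1)^{j+1}j!}{\pi}\,\Im\,G_k(x+i\varepsilon)
=\frac{(-1)^{j}j!}{\pi}\,|G_k(x+i\varepsilon)|\,\sin\bigl(k\Phi(x)\bigr).
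\]
The modulus never vanishes. The zeros are thus the $j$ points at which $k\Phi$ equals $\pi,2\pi,\dots,j\pi$, and they are simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uni}]
If $c\ge2$, Theorem \ref{shape} with $j=1$ shows that every $f_\varepsilon$ is unimodal. Unimodality is preserved by weak limits, so $\nu$ is unimodal. If $c<2$, the beta$(c/2,c/2)$ law lies in $\mathcal{D}_c$, and its density is unbounded at both endpoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modes}]
By Theorem \ref{nest} it is enough to treat $1<c<2$. Choose points $t_0<t_1<\cdots<t_{N+1}$ and the weights
\[
a_0=a_{N+1}=c-1,\qquad a_1=\cdots=a_N=a=\frac{2-c}{N}.
\]
The weights sum to $c$. The law $\nu$ with $c\mu=\sum_la_l\delta_{t_l}$ has $G_c(z)=\prod_l(z-t_l)^{-a_l}$.

Fix $1\le j\le N$, and put $\theta_-=\sum_{l<j}a_l$ and $\theta_+=\sum_{l>j}a_l$. Both numbers lie in $[c-1,1-a]\subset(0,1)$. As $w\to0$ in $\mathbb{H}$,
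\begin{equation}\label{local}
G_{c+1}(t_j+w)\sim K\,e^{-i\pi\theta_+}\,w^{-a-1}
\end{equation}
for some $K>0$. Moreover, $|w|^{a+1}|G_{c+1}(t_j+w)|$ is bounded in every sector $\delta\le\arg w\le\pi-\delta$ with $\delta>0$.

Rotating the contour in the beta integral gives, for $w\in\mathbb{H}$ and $p>c-1$,
\begin{equation}\label{betaint}
i^{c-1}\int_0^\infty s^{c-2}(w+is)^{-p}\,ds=B(c-1,\,p-c+1)\,w^{c-1-p}.
\end{equation}
Taking $p=c+1$ and $w=z-x$, and integrating against $\nu$, we obtain
\[
G_2(z)=c(c-1)\,i^{c-1}\int_0^\infty s^{c-2}\,G_{c+1}(z+is)\,ds .
\]
Set $z=t_j+\varepsilon(x+i)$ and $s=\varepsilon\sigma$, with $x$ real and fixed. Since $a+1>c-1$, the sector bound allows dominated convergence. By \eqref{local} and \eqref{betaint} with $p=a+1$,
\[
\lim_{\varepsilon\downarrow0}\ \varepsilon^{a+2-c}\,G_2\bigl(t_j+\varepsilon(x+i)\bigr)=K'\,e^{-i\pi\theta_+}(x+i)^{-(a+2-c)}
\]
for some $K'>0$.

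As $x\to+\infty$, the argument of the right side tends to $-\pi\theta_+$, which lies in $(-\pi,0)$. As $x\to-\infty$, it tends to $-\pi(\theta_++a+2-c)=-\pi(2-\theta_-)$, which lies in $(-2\pi,-\pi)$. Recall that $f_\varepsilon'(u)=\pi^{-1}\Im\,G_2(u+i\varepsilon)$. There is therefore an $x_j>0$ such that
\[
f_\varepsilon'(t_j-\varepsilon x_j)>0>f_\varepsilon'(t_j+\varepsilon x_j)
\]
for all small $\varepsilon$. So $f_\varepsilon$ has a local maximum within $\varepsilon x_j$ of $t_j$ for each $j=1,\dots,N$. These maxima are distinct when $\varepsilon$ is small.
\end{proof}

\section{Conclusions}

We showed that the ranges $\mathcal{D}_c$ of the Markov--Krein transform form a strictly decreasing chain whose intersection is Thorin's class. Solvability of the inverse problem for a law $\nu$ is thus governed by the single number $c^*(\nu)$. Total positivity bounds this number from below, the behavior at an endpoint together with the variance bounds it from above, and both bounds are sharp. Nesting also reduces questions of shape to integer masses, where they become statements about a monotone phase. This gave the exact unimodality threshold $c=2$ and its consequences for Rayleigh quotients and sums of beta variables.

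Two matters are not settled here. We have no closed formula for $c^*(\nu)$ in general, only the criterion of Lemma \ref{crit} and the bounds above. Also, all our results are one-dimensional, and they do not decide the unimodality of vector Dirichlet means.

\end{document}
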